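\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\fM}{\mathfrak M}
\newcommand{\sh}{\mathsf h}
\newcommand{\sL}{\mathsf L}
\newcommand{\bT}{\mathbf T}

\title[Finite elements of arbitrary degree: sharp filtering of 1-d waves]{On finite element approximations of 1-d waves of arbitrary degree on non-uniform meshes: sharp filtering for observation and control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

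\begin{abstract}
We analyze the boundary observability of the $1-d$ wave equation semi-discretized by continuous finite elements of any degree $p$ on any mesh of size $h$. If the mesh-size function has $s\in[0,1]$ derivatives in $L^1$, then Fourier truncation at frequencies of order $h^{-\gamma}$ and bi-grid algorithms with coarse size of order $h^{\gamma}$, where $\gamma=2p/(2p+1-s)$, give uniform observability in every time $T>2$. The case $s=0$ covers all meshes. For $s<1$ neither scale can be improved, and in particular no bi-grid algorithm with a fixed mesh ratio works on all quasi-uniform meshes. On uniform meshes we classify the nested bi-grid algorithms: data of degree $q\le p$ on a mesh $m$ times coarser are uniformly observable if and only if $m\ge3$ or $(m,q)=(2,1)$, and then every $T>2$ suffices. The corresponding discrete controls converge strongly. The bi-grid theorem of Marica and Zuazua is the case $(p,m,q)=(2,2,1)$ on uniform meshes.
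\end{abstract}

\maketitle

\section{Introduction, problem formulation and main results}

Our model is a string of unit length, steered through its right end:
\begin{equation}\label{control}
\left\{\begin{array}{l}
y_{tt}-y_{xx}=0,\quad x\in(0,1),\ t>0,\\
y(0,t)=0,\quad y(1,t)=v(t),\\
y(\cdot,0)=y^0\in L^2(0,1),\quad y_t(\cdot,0)=y^1\in H^{-1}(0,1).
\end{array}\right.
\end{equation}
The \textit{adjoint system} is the same equation with both ends fixed,
\begin{equation}\label{adjoint}
u_{tt}-u_{xx}=0,\qquad u(0,t)=u(1,t)=0,
\end{equation}
and it conserves the energy $\cE(u):=\frac12(\|u_x\|^2+\|u_t\|^2)$. Here and below, $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and the inner product of $L^2(0,1)$. The \textit{observability inequality}
\begin{equation}\label{contobs}
\cE(u)\le C(T)\int_0^T|u_x(1,t)|^2\,dt
\end{equation}
holds exactly when $T\ge2$. A function $v\in L^2(0,T)$ brings \eqref{control} to rest at time $T$ if and only if
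\begin{equation}\label{duality}
\int_0^Tv(t)u_x(1,t)\,dt=\ell(u):=\langle y^1,u(0)\rangle-(y^0,u_t(0))
\end{equation}
for all finite energy solutions of \eqref{adjoint}. For $T\ge2$, the Hilbert Uniqueness Method (HUM, cf. \cite{Lions}) provides the control $\tilde v$ of least norm. It is the only control of the form $u_x(1,\cdot)$ with $u$ a finite energy solution of \eqref{adjoint}.

For the usual numerical schemes, the constant in the discrete version of \eqref{contobs} is unbounded as the mesh is refined, because some high frequency waves hardly move. Two classical remedies are the \textit{Fourier truncation} \cite{IZ} and the \textit{bi-grid algorithm} of Glowinski \cite{Glo}, in which the data of the adjoint system are taken from a coarser mesh. The latter was justified for low order schemes on uniform meshes in \cite{NZ}, \cite{LM} and \cite{IgZ}. Marica and Zuazua \cite{MZ} treated quadratic elements on uniform meshes. Their main result, \cite[Theorem 6.1]{MZ}, is that data which are piecewise linear on the mesh of size $2h$ are uniformly observable in every time $T>2$. They anticipated an extension to higher degrees, where the explicit dispersion relations they use are no longer available, and they left non-uniform meshes as an open problem. Recently Li and Wang \cite{LW} studied fully discrete discontinuous Galerkin schemes of any degree on uniform Cartesian grids. They proved an exponential loss of exterior observability, and its recovery by truncation to a part of the physical branch.

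On non-uniform meshes, Ervedoza \cite{Erv1} and Miller \cite{Mil} used resolvent conditions to obtain uniform observability, in any dimension and for sufficiently large times, after truncation at a frequency $h^{-\gamma}$ with $\gamma<1$. The question of the true scale was raised in \cite{Erv2}, and that of filtering on non-uniform meshes in \cite{BMZ}. Filtering can be avoided with specially designed concave meshes for low order schemes \cite{EMZ}, or with a mixed method \cite{Erv3}.

In this paper we determine how much filtering the classical $P_p$ method needs, for every $p\ge1$. We measure the regularity of a mesh by an index $s\in[0,1]$. All meshes have regularity $s=0$, and $s=1$ means that the element length has total variation $O(h)$. We set
\begin{equation}\label{gamma}
\gamma:=\frac{2p}{2p+1-s}.
\end{equation}
The main results are the following.
\begin{itemize}
\item Truncation at frequencies of order $h^{-\gamma}$ (Theorem \ref{thmFourier}) and bi-grid algorithms with coarse size of order $h^\gamma$ (Theorem \ref{thmBigrid}) give uniform observability for every $T>2$. For $s<1$, any weaker scale of filtering fails on some quasi-uniform meshes of regularity $s$, whatever $T$ is. For $s=1$ a fixed mesh ratio suffices, and for piecewise linear data the ratio $3/2$ is enough.
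\item On uniform meshes, data of degree $q\le p$ on the mesh of size $mh$ are uniformly observable if and only if $m\ge3$ or $(m,q)=(2,1)$, and then every $T>2$ suffices (Theorem \ref{thmUniform}).
\end{itemize}
Each of the two bi-grid theorems contains \cite[Theorem 6.1]{MZ}. The case $s=0$ answers the question of \cite{Erv2} for the problem considered here: the critical frequency is $h^{-2p/(2p+1)}$.

In \textbf{Section \ref{secScheme}} we define the scheme, the filtered spaces and the classes of meshes. In \textbf{Section \ref{secFourier}} we compute the transfer matrix of one element and bound the group velocity on all branches. This is related to the work of Ainsworth \cite{Ains}, who expressed the dispersion relation through Pad\'e approximants. In \textbf{Section \ref{secEig}} we estimate the eigenvectors and the spectral gap by a Pr\"ufer transformation, and construct meshes with localized eigenvectors. The quantity $\lambda^{2p+1}h^{2p}$ that appears there for $s=0$ is the one governing the pollution error for the Helmholtz equation \cite{IB}. The mechanism is a discrete counterpart of known facts on continuous strings, which are observable for $BV$ densities \cite{FZ} and can trap waves when the density oscillates at the scale of the wavelength \cite{CZ}. \textbf{Section \ref{secIngham}} deals with Fourier truncation and \textbf{Section \ref{secBigrid}} with bi-grid algorithms. There we follow the strategy of \cite{IgZ} and \cite{MZ}: bound the energy by that of a well propagating part of the solution, and isolate this part by filtering in time. In \textbf{Section \ref{secConv}} we prove the convergence of the controls, and \textbf{Section \ref{secFinal}} lists some open problems.

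\section{The $P_p$ - finite element approximation of $1-d$ waves}\label{secScheme}

Fix $p\ge1$ and a mesh $0=x_0<\dots<x_n=1$, $n\ge2$, with elements $I_j=(x_{j-1},x_j)$ of length $h_j\le h$. Let $\cP_r$ denote the polynomials of degree at most $r$, and let $\cU_h$ be the space of functions in $H^1_0(0,1)$ which belong to $\cP_p$ on each $I_j$. The discrete adjoint problem is
\begin{equation}\label{scheme}
u(t)\in\cU_h,\qquad (u_{tt},\phi)+(u_x,\phi_x)=0\quad\forall\phi\in\cU_h,\qquad u(0)=u^0,\quad u_t(0)=u^1.
\end{equation}
It also conserves $\cE(u)$. We use the same observation as \cite{MZ}, the mean slope on the last element:
\begin{equation}\label{B}
B_hu:=-\frac{u(x_{n-1})}{h_n},\qquad\text{so that}\quad |B_hu|\le h_n^{-1/2}\|u_x\|.
\end{equation}
For a subspace $\cS\subset\cU_h$, the \textit{observability constant} $C_h(T,\cS)\in[0,\infty]$ is the least constant such that
\begin{equation}\label{obs}
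\cE(u)\le C_h(T,\cS)\int_0^T|B_hu(t)|^2\,dt\qquad\forall (u^0,u^1)\in\cS\times\cS.
\end{equation}

\textbf{Filtered spaces.} Let $(\varphi_k)$ be a real $L^2$-orthonormal basis of $\cU_h$ with $(\varphi_k',\phi')=\lambda_k^2(\varphi_k,\phi)$ for all $\phi\in\cU_h$, and $0<\lambda_1\le\lambda_2\le\cdots$. We call $\lambda_k$ the \textit{eigenfrequencies}. The min-max principle gives $\lambda_k\ge k\pi$. The solutions of \eqref{scheme} are
\begin{equation}\label{expansion}
u(t)=\sum_{k,\pm}\widehat u_k^{\pm}e^{\pm i\lambda_kt}\varphi_k,\qquad \cE(u)=\sum_{k,\pm}\lambda_k^2|\widehat u_k^\pm|^2.
\end{equation}
The \textit{truncated space} is $\cT_\Lambda:=\operatorname{span}\{\varphi_k:\lambda_k\le\Lambda\}$.

A \textit{coarse mesh} is a subset of the nodes containing $0$ and $1$. We write $H_-$ and $H_+$ for the smallest and largest length of its elements. For $1\le q\le p$, the \textit{bi-grid space} $\cB^q\subset\cU_h$ consists of the functions in $H_0^1(0,1)$ which belong to $\cP_q$ on each coarse element. We will use the constant $\kappa_q:=\max\{\|f'\|:f\in\cP_q,\ \|f\|=1\}$. In particular, $\kappa_1=\sqrt{12}$.

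\textbf{Classes of meshes.} Let $\sh$ be the $1$-periodic function equal to $h_j$ on $I_j$. For $0\le s\le1$ and $L>0$, the class $\fM_h(s,L)$ consists of the meshes with $\max_jh_j\le h$ and
\begin{equation}\label{class}
\int_0^1|\sh(x+\tau)-\sh(x)|\,dx\le Lh\tau^s\qquad\forall\tau\in(0,1].
\end{equation}
The class $\fM_h(0,1)$ contains every mesh of size at most $h$. A mesh with $\sum_j|h_{j+1}-h_j|\le(L-1)h$ belongs to $\fM_h(1,L)$. No lower bound on the $h_j$ is imposed.

\textbf{The flux.} Let $\Pi$ be the $L^2$-projection onto $\cP_{p-1}$ on each element. Consider continuous functions $u$ and $\sigma$, piecewise in $\cP_p$ and $\cP_{p+1}$ respectively, such that
\begin{equation}\label{first}
u'=\Pi\sigma,\qquad \sigma'=-\lambda^2u.
\end{equation}
For every continuous $\phi$ which is piecewise in $\cP_p$ we then have
\begin{equation}\label{green}
(u',\phi')-\lambda^2(u,\phi)=\sigma(1)\phi(1)-\sigma(0)\phi(0).
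\end{equation}
Thus a nonzero $u$ satisfying \eqref{first} and $u(0)=u(1)=0$ is an eigenvector. Conversely, let $u$ be an eigenvector with frequency $\lambda$, and let its \textit{flux} $\sigma$ be the primitive of $-\lambda^2u$ with mean zero. Then $u'-\sigma$ is orthogonal to constants and to the derivatives of the functions in $\cU_h$, which gives \eqref{first}. Since $B_hu$ is the mean of $\sigma$ on $I_n$ and $\|\sigma\|_{L^\infty}\le\|\sigma'\|$, on every mesh we have
\begin{equation}\label{crude}
|B_h\varphi_k|\le\lambda_k^2.
\end{equation}

We write $A\asymp B$ when $A/B$ lies between two positive constants independent of the mesh and the frequency.

\section{Fourier analysis of the $P_p$ - finite element method}\label{secFourier}

\textbf{The transfer matrix.} Set $w=\lambda u$, $z=\lambda h_j$ and $\zeta=z/2$. After $I_j$ is mapped onto $(-1,1)$, system \eqref{first} becomes
\begin{equation}\label{local}
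w'=\zeta\,\Pi\sigma,\qquad\sigma'=-\zeta w,\qquad(\sigma,w)\in\cP_{p+1}\times\cP_p.
\end{equation}
Let $\sL_r$ be the Legendre polynomials. The reverse Bessel polynomials are
$$Q_r(X):=\sum_{k=0}^r\sL_r^{(k)}(1)X^{r-k}=\sum_{k=0}^r\frac{(r+k)!}{2^kk!(r-k)!}X^{r-k}.$$
We use three classical identities (cf. \cite{Gro} and \cite[\S10.49(iv)]{DLMF}):
\begin{equation}\label{bessel}
\begin{gathered}
Q_{r+1}=(2r+1)Q_r+X^2Q_{r-1},\qquad Q_r'=Q_r-XQ_{r-1},\\
|Q_r(i\zeta)|^2=\sum_{k=0}^r\frac{(2k)!\,(r+k)!}{4^k(k!)^2(r-k)!}\,\zeta^{2r-2k}.
\end{gathered}
\end{equation}
Define $a_r(z):=\zeta^{2r}/|Q_r(i\zeta)|^2$ and $\theta_r(z):=2\arg Q_r(i\zeta)$, with $\theta_r$ continuous and $\theta_r(0)=0$. The functions $\theta_r$ are odd and analytic. By the third identity, for $r\ge1$ the function $a_r$ increases from $0$ to $1$ on $[0,\infty)$. The first one gives $\operatorname{Im}(Q_{r+1}\overline{Q_r})(i\zeta)=\zeta^{2r+1}$ by induction. Together with the second one, this yields
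\begin{equation}\label{theta}
\theta_r'=1-a_r,\qquad \sin\frac{\theta_{r+1}-\theta_r}2=\sqrt{a_ra_{r+1}}\in(0,1)\qquad(z>0).
\end{equation}
Hence $0<\theta_{r+1}-\theta_r<\pi$, and $\theta_r$ increases to $r\pi$. We put
$$\vartheta:=\frac{\theta_{p+1}+\theta_p}2,\qquad\delta:=\frac{\theta_{p+1}-\theta_p}2\in\Big[0,\frac\pi2\Big),\qquad\epsilon_p:=(-1)^{p+1}.$$

\begin{proposition}\label{propTransfer}
For every $z\ge0$, system \eqref{local} has exactly one solution with prescribed $(\sigma,w)(-1)$. It depends continuously on $z$, and $(\sigma,w)^{\top}(1)=\bT(z)(\sigma,w)^{\top}(-1)$, where
\begin{equation}\label{T}
\bT(z)=\frac1{\cos\delta}\begin{pmatrix}\cos\vartheta&-\sin\vartheta+\epsilon_p\sin\delta\\ \sin\vartheta+\epsilon_p\sin\delta&\cos\vartheta\end{pmatrix},\qquad\det\bT(z)=1.
\end{equation}
Moreover, as long as $\lambda h_j$ stays bounded, the solutions of \eqref{first} satisfy
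\begin{equation}\label{norm}
\int_{I_j}(|u'|^2+\lambda^2|u|^2)\,dx\asymp h_j\big(|\sigma(x_{j-1})|^2+\lambda^2|u(x_{j-1})|^2\big).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{propTransfer}]
For $z=0$ the solutions are the constants, so let $z>0$. The polynomial $G_r:=\sum_{k=0}^ri^{-k}\zeta^{r-k}\sL_r^{(k)}$ satisfies
$$G_r'=i\zeta(G_r-\zeta^r\sL_r),\qquad G_r(\pm1)=i^{-r}|Q_r(i\zeta)|e^{\pm i\theta_r/2}.$$
Write $G_r=\sigma+iw$ with $\sigma,w$ real. Then $w\in\cP_{r-1}$ and $\sigma-\zeta^r\sL_r\in\cP_{r-2}$. For $r\in\{p,p+1\}$ it follows that $\Pi\sigma=\sigma-\zeta^r\sL_r$, so $(\sigma,w)$ solves \eqref{local}.

These two solutions span all the others. Indeed, after subtracting a combination of them we may assume $\sigma\in\cP_{p-1}$. Then $\sigma''=-\zeta^2\sigma$, so $\sigma=w=0$. The numbers $G_p(-1)$ and $G_{p+1}(-1)$ form an angle $\pi/2+\delta$, so they are linearly independent over $\mathbb R$. This proves existence and uniqueness. The real-linear map
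$$\Psi\mapsto\frac{e^{i\vartheta}\Psi+i\epsilon_p\sin\delta\,\overline\Psi}{\cos\delta}$$
sends $G_r(-1)$ to $G_r(1)$ for $r=p,p+1$, and its matrix is \eqref{T}.

With prescribed left values, \eqref{local} is an invertible linear system of $2p+3$ equations in $2p+3$ unknowns whose coefficients are continuous in $z\ge0$. So the solution is continuous in $z$. If $w=\Pi\sigma=0$, then $\sigma$ is constant and hence zero. Thus $\int_{-1}^1(|\Pi\sigma|^2+|w|^2)$ is a positive definite form in the left values, and \eqref{norm} follows by compactness.
\end{proof}

\textbf{The acoustic and optic bands.} The half trace $\Delta:=\cos\vartheta/\cos\delta$ of $\bT$ is even and analytic, with $\Delta(0)=1$. For $p=2$ it is the function $w(z^2)$ of \cite[Section 3]{MZ}. Since
$$1-\Delta^2=\frac{\sin\theta_p\sin\theta_{p+1}}{\cos^2\delta},$$
the set of $z>0$ with $|\Delta(z)|<1$ is the union of the $p$ bounded intervals
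$$J_l:=\{z>0:(l-1)\pi<\theta_p(z)<\theta_{p+1}(z)<l\pi\},\qquad1\le l\le p.$$
Their closures are disjoint. We call $J_1$ the \textit{acoustic} band and the others the \textit{optic} bands. On $J_l$ we define the \textit{phase} $\Theta\in((l-1)\pi,l\pi)$ and the \textit{impedance} $Z$ by
$$\cos\Theta=\Delta,\qquad Z:=\Big(\frac{\sin\vartheta+\epsilon_p\sin\delta}{\sin\vartheta-\epsilon_p\sin\delta}\Big)^{1/2}.$$
The phase tends to $(l-1)\pi$ and $l\pi$ at the two ends of $J_l$, and
\begin{equation}\label{rot}
\bT=\begin{pmatrix}\cos\Theta&-Z^{-1}\sin\Theta\\ Z\sin\Theta&\cos\Theta\end{pmatrix}.
\end{equation}
We have $\sin\delta=\zeta^{2p+1}/|Q_pQ_{p+1}(i\zeta)|$ and $\sin\vartheta=z+O(z^3)$. Hence $\Theta$ and $Z$ extend analytically to $z=0$, with
\begin{equation}\label{small}
\Theta=z+O(z^3),\qquad\epsilon_p\log Z=c_pz^{2p}+O(z^{2p+2}),\quad c_p>0.
\end{equation}

\textbf{The group velocity.} On a uniform mesh the group velocity is $1/\Theta'$. The next result is the reason why all our observability inequalities hold for every $T>2$.

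\begin{proposition}\label{propVelocity}
We have $\Theta'>0$ on every band, and $\Theta'\le1$ on the set
$$\cG:=\{0\}\cup\{z\in J_1:\Theta(z)\le3\pi/4\}\cup\bigcup_{l=2}^p\{z\in J_l:|\cot\Theta(z)|\le1\}.$$
In particular, $[0,3\pi/4]\subset\cG\cap\overline{J_1}$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{propVelocity}]
From $\cos\Theta=\Delta$ we get $\tan^2(\Theta/2)=\tan(\theta_p/2)\tan(\theta_{p+1}/2)$. Set $X:=(\sin\theta_{p+1}/\sin\theta_p)^{1/2}$. The sines of $\Theta$, $\theta_p$ and $\theta_{p+1}$ have the same sign, so logarithmic differentiation and \eqref{theta} give the first of the identities
\begin{equation}\label{velocity}
\Theta'=\frac{(1-a_p)X+(1-a_{p+1})X^{-1}}{2\cos\delta},\qquad X-X^{-1}=2\sin\delta\cot\Theta.
\end{equation}
The second follows from $\sin\theta_{p+1}-\sin\theta_p=2\cos\vartheta\sin\delta$. In particular, $\Theta'>0$.

Let $\rho:=\sin\delta=\sqrt{a_pa_{p+1}}$, so that $a_p+a_{p+1}\ge2\rho$. If $|\cot\Theta|\le1$, then $|\log X|\le\operatorname{arsinh}\rho\le\operatorname{artanh}\rho$, and
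$$\Theta'\le\frac{1-\rho}{\sqrt{1-\rho^2}}\,e^{\operatorname{artanh}\rho}=1.$$

It remains to consider $z\in J_1$ with $\Theta\le\pi/2$. Then $X\ge1$ and $\theta_p<\vartheta\le\pi/2$. Since $a_p$ increases, $\theta_p\ge(1-a_p)z\ge(1-a_p)\theta_{p+1}$. The concavity of the sine on $[0,\pi]$ gives $\sin\theta_p\ge(1-a_p)\sin\theta_{p+1}$, that is, $X\le(1-a_p)^{-1/2}$. The numerator in \eqref{velocity} is convex in $X$. At $X=1$ it is at most $2(1-\rho)$, and at $X=(1-a_p)^{-1/2}$ it equals $(2-a_{p+1})\sqrt{1-a_p}$. Both values are at most $2\sqrt{1-\rho^2}$, so $\Theta'\le1$.

Finally, $\Theta'\le1$ on the first component of $\cG$ shows that $\Theta$ does not reach $3\pi/4$ before $z=3\pi/4$.
\end{proof}

\section{Boundary observability of eigenvectors}\label{secEig}

For $\lambda>0$, let $(u_\lambda,\sigma_\lambda)$ be the solution of \eqref{first} with $u_\lambda(0)=0$ and $\sigma_\lambda(0)=1$, given by Proposition \ref{propTransfer}. The eigenfrequencies are the zeros of $\lambda\mapsto u_\lambda(1)$, and they are simple. If $\lambda$ is one of them and $z=\lambda h_n\in\bigcup_l J_l$, then \eqref{rot} on the last element gives
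\begin{equation}\label{Bflux}
B_hu_\lambda=\frac{Z(z)\sin\Theta(z)}z\,\sigma_\lambda(1).
\end{equation}

\begin{proposition}\label{propSpectrum}
Let the mesh belong to $\fM_h(s,L)$, and let $\Lambda\ge1$ satisfy
\begin{equation}\label{filter}
\Lambda h\le3\pi/4,\qquad\Lambda^{2p+1-s}h^{2p}\le M.
\end{equation}
There is $C=C(p,L,M)$ such that, for all eigenfrequencies in $(0,\Lambda]$,
\begin{equation}\label{spectrum}
C^{-1}\lambda_k\le|B_h\varphi_k|\le C\lambda_k,\qquad\lambda_l-\lambda_k\ge\max\{C^{-1},(l-k)\pi-C\}\quad(l>k).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{propSpectrum}]
\textbf{Step I - An equivalent continuous medium.} Fix $0<\lambda\le\Lambda$. Set $\omega(x):=\Theta(\lambda\sh(x))/\sh(x)\le\lambda$ and $Y(x):=Z(\lambda\sh(x))$. By \eqref{rot}, the solution of
$$S'=-\omega Y^{-1}W,\qquad W'=\omega YS,\qquad S(0)=1,\quad W(0)=0,$$
coincides with $(\sigma_\lambda,\lambda u_\lambda)$ at the nodes. We smooth the mesh function by setting $\beta(x):=\Lambda\int_0^{1/\Lambda}\sh(x+\tau)\,d\tau\in(0,h]$. By \eqref{class},
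$$\|\beta-\sh\|_{L^1}\le Lh\Lambda^{-s},\qquad\|\beta'\|_{L^1}\le Lh\Lambda^{1-s}.$$
Let $\widetilde Y:=Z(\lambda\beta)$ and $\Psi:=\widetilde Y^{1/2}S+i\widetilde Y^{-1/2}W=Re^{i\Phi}$, with $R>0$ and $\Phi(0)=0$. On $[0,3\pi/4]$ we have $Z\asymp1$ and, by \eqref{small}, $|Z'(z)|\le Cz^{2p-1}$. Differentiating $\Psi$, we find
$$|\Psi'-i\omega\Psi|\le C\big(\lambda|Y-\widetilde Y|+|\widetilde Y'|\big)|\Psi|,\qquad\int_0^1\big(\lambda|Y-\widetilde Y|+|\widetilde Y'|\big)\,dx\le CL\Lambda^{2p+1-s}h^{2p}.$$
Write $\Phi_\lambda$ for $\Phi(1)$, which is continuous in $\lambda$. We obtain
\begin{equation}\label{prufer}
R\asymp1\ \text{ on }[0,1],\qquad\Big|\Phi_\lambda-\sum_{j=1}^n\Theta(\lambda h_j)\Big|\le C.
\end{equation}

\textbf{Step II - The eigenvectors.} By \eqref{norm} and \eqref{prufer}, $\|u_\lambda'\|^2+\lambda^2\|u_\lambda\|^2\asymp1$. If $\lambda$ is an eigenfrequency, the two terms are equal and $|\sigma_\lambda(1)|\asymp1$. The factor in \eqref{Bflux} is continuous and positive on $[0,3\pi/4]$. Hence $|B_hu_\lambda|\asymp1\asymp\lambda\|u_\lambda\|$, which is the first assertion.

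\textbf{Step III - The gap.} The eigenfrequencies are the solutions of $\Phi_\lambda\in\pi\mathbb Z$. If $\lambda$ is one of them, applying \eqref{green} to $u_\lambda$ and to $u_\mu$ gives
\begin{equation}\label{wronskian}
\sigma_\lambda(1)u_\mu(1)=(\mu^2-\lambda^2)(u_\lambda,u_\mu).
\end{equation}
For $\mu$ near $\lambda$, the right hand side has the sign of $\mu-\lambda$. So $\Phi_\mu$ crosses the levels $\pi\mathbb Z$ only upwards, and $\Phi_{\lambda_{k+1}}=\Phi_{\lambda_k}+\pi$. Since $\Theta'\le1$ and $\sum_jh_j=1$, \eqref{prufer} gives $(l-k)\pi\le\lambda_l-\lambda_k+C$.

Next, take $\lambda=\lambda_k$ and $\mu\in(\lambda_k,\lambda_{k+1})$ with $\Phi_\mu=\Phi_\lambda+\pi/2$. Then $|\sigma_\lambda(1)\,\mu u_\mu(1)|\asymp1$, and \eqref{wronskian} gives $1\le C(\mu^2-\lambda^2)/\lambda$. Therefore either $\mu-\lambda\ge1/(3C)$, or $\mu-\lambda\ge\lambda\ge\pi$.
\end{proof}

Beyond the scale \eqref{filter}, the small reflections caused by changes of element length can add up.

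\begin{proposition}\label{propLocalized}
Let $0\le s<1$ and $L>0$. There are positive constants $\Lambda_0,c_0,c,C$, depending only on $p,s,L$, with the following property. If $\Lambda\ge\Lambda_0$ and $\Lambda h\le c_0$, there is a mesh in $\fM_h(s,L)$ such that
\begin{equation}\label{quasi}
h/2\le h_j\le h\ \text{ for all }j,\quad\text{and all elements meeting }(3/4,1)\text{ have the same length},
\end{equation}
which has an eigenvector $\varphi$ with frequency $\lambda\le\Lambda$ satisfying
\begin{equation}\label{localized}
|B_h\varphi|\le C\exp\big(-c\Lambda^{2p+1-s}h^{2p}\big)\|\varphi'\|.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{propLocalized}]
We build a quarter-wave (Bragg) mirror out of elements. Set
$$K:=\lfloor\Lambda/7\rfloor,\qquad\nu:=\lceil1/(3Kh)\rceil,\qquad\eta:=\eta_0K^{-s},$$
where $\eta_0\le1/30$ is chosen below. By taking $c_0$ small we make $\nu$ as large as needed and ensure $1/3\le K\nu h\le2/5$. We first work in the variable $\lambda x$, in which an element has length $z$ and transfer matrix $\bT(z)$.

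\textbf{Step I - One period.} Layer A consists of $\nu$ elements of length $z_A\in J_1$, where $\nu\Theta(z_A)=\pi/2+\eta$. Layer B consists of $\nu$ elements of length $z_B\in J_1$, with $\alpha:=\nu\Theta(z_B)\in[\pi/2-2\eta,\pi/2]$. Write $Z_A,Z_B$ for the impedances. By \eqref{small},
$$z_A-z_B\asymp\eta/\nu,\qquad|\log(Z_A/Z_B)|\asymp\eta\nu^{-2p}.$$
Layer A maps $(\sigma,w)=(1,0)$ to $(-\sin\eta,Z_A\cos\eta)$. After layer B, the second component is
$$-Z_B\sin\alpha\sin\eta+Z_A\cos\alpha\cos\eta.$$
This is negative for $\alpha=\pi/2$. It is positive for $\alpha=\pi/2-2\eta$, because $Z_A/Z_B$ is close to $1$. We fix $z_B$ so that it vanishes. Since layer B conserves $\sigma^2+w^2/Z_B^2$ at the nodes, the period AB maps $(1,0)$ to $(\pm\sqrt\rho,0)$, where
$$\rho=\sin^2\eta+(Z_A/Z_B)^2\cos^2\eta,\qquad|\log\rho|\asymp\eta\nu^{-2p}.$$
System \eqref{first} is invariant under $(x,\sigma)\mapsto(-x,-\sigma)$, so the period BA has the factor $1/\rho$. We choose the order of the layers so that the factor, still called $\rho$, is less than $1$.

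\textbf{Step II - The mesh.} Take $K$ periods, followed by $2K\nu$ elements of length $z_C\in J_1$, where $\nu\Theta(z_C)=\pi/2$. The transfer matrix of this last part is $\pm I$. Let $\lambda:=K\nu(z_A+z_B+2z_C)$ be the total length, and divide all lengths by $\lambda$. We get a mesh of $(0,1)$ for which $u_\lambda(1)=0$, so $\varphi:=u_\lambda$ is an eigenvector.

For large $\nu$, the numbers $\nu z_A,\nu z_B,\nu z_C$ lie in $[1.5,1.7]$. Hence $6K\le\lambda\le6.8K\le\Lambda$, and \eqref{quasi} holds. The function $\sh$ has oscillation at most $C\eta h$ and at most $2K+1$ jumps in $[0,1)$. So the integral in \eqref{class} is at most
$$C\eta h\min\{1,K\tau\}\le C\eta_0h\tau^s,$$
and the mesh is in $\fM_h(s,L)$ if $\eta_0$ is small.

\textbf{Step III - The decay.} At the nodes of the period with index $i=0,\dots,K-1$ we have $\sigma_\lambda^2+\lambda^2u_\lambda^2\asymp\rho^i$. By \eqref{norm} and \eqref{Bflux},
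$$\|\varphi'\|^2\ge\frac cK\sum_{i=0}^{K-1}\rho^i\ge\frac c2\rho^{K/2},\qquad|B_h\varphi|^2\le C\rho^K.$$
Since $K|\log\rho|\asymp K^{1-s}\nu^{-2p}\asymp\Lambda^{2p+1-s}h^{2p}$, this proves \eqref{localized}.
\end{proof}

\section{Discrete observability inequality: an Ingham approach}\label{secIngham}

\textbf{The observability inequality.} The second condition in \eqref{filter} says that $\Lambda h^\gamma$ is bounded, with $\gamma$ as in \eqref{gamma}.

\begin{theorem}\label{thmFourier}
Let $p\ge1$, $0\le s\le1$ and $L>0$.
\begin{itemize}
\item[(i)] For all $T>2$ and $M>0$ there is $C=C(p,L,M,T)$ such that $C_h(T,\cT_\Lambda)\le C$ for every mesh in $\fM_h(s,L)$ and every $\Lambda\ge1$ satisfying \eqref{filter}.
\item[(ii)] If $s<1$ and $\Lambda(h)h^\gamma\to\infty$ as $h\to0$, there are meshes in $\fM_h(s,L)$ with $h/2\le h_j\le h$ for which $C_h(T,\cT_{\Lambda(h)})\to\infty$ for every $T>0$.
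\end{itemize}
\end{theorem}

We use Beurling's extension of Ingham's theorem (cf. \cite{Beu}, \cite{KL}). It states that if $\Omega\subset\mathbb R$ is uniformly separated and $\limsup_{r\to\infty}r^{-1}\sup_{a}\#(\Omega\cap[a,a+r])<T/2\pi$, then there is $C$ such that all finite sums satisfy
\begin{equation}\label{beurling}
\sum_{\omega\in\Omega}|b_\omega|^2\le C\int_0^T\Big|\sum_{\omega\in\Omega}b_\omega e^{i\omega t}\Big|^2dt.
\end{equation}

\begin{lemma}\label{lemBeurling}
Let $d,D,C_0>0$ and $T>2\pi D$. Then \eqref{beurling} holds with one constant for all finite sets $\Omega$ whose points are at least $d$ apart and which satisfy $\#(\Omega\cap J)\le D|J|+C_0$ for all intervals $J$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemBeurling}]
Otherwise there is a sequence of such sets whose best constants tend to infinity. These constants are invariant under translation of the set. Place the sets one after another, at distance $d+C_0/D$. Their union is separated and satisfies the same counting bound. Beurling's theorem for the union gives a constant valid for all of them, a contradiction.
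\end{proof}

\begin{proof}[Proof of Theorem \ref{thmFourier}]
By \eqref{spectrum}, Lemma \ref{lemBeurling} applies to $\{\pm\lambda_k:\lambda_k\le\Lambda\}$ with $D=1/\pi$. We take the coefficients $\widehat u_k^\pm B_h\varphi_k$ and use $|B_h\varphi_k|\asymp\lambda_k$ and \eqref{expansion}. This gives (i). For (ii), apply Proposition \ref{propLocalized} with $\Lambda=\min\{\Lambda(h),c_0/h\}$ and insert $u=\cos(\lambda t)\varphi$ in \eqref{obs}.
\end{proof}

On uniform meshes, parts of the optic bands can be kept as well. For $p=2$ this is \cite[Theorem 5.1]{MZ}.

\begin{proposition}\label{propBands}
Let $\cG'$ be a finite union of compact intervals in $\{0\}\cup\bigcup_lJ_l$, and let $T>2\max_{\cG'}\Theta'$. On the uniform meshes of size $h=1/n$, the observability constant of $\operatorname{span}\{\varphi_k:h\lambda_k\in\cG'\}$ is bounded as $h\to0$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{propBands}]
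For $h\lambda\in\cG'$, \eqref{rot} gives $(\sigma_\lambda,\lambda u_\lambda)(x_j)=(\cos j\Theta,Z\sin j\Theta)$. So the eigenfrequencies are given by $\Theta(h\lambda)\in\pi h\mathbb Z$. For small $h$, the numbers $\pm\lambda_k$ with $h\lambda_k\in\cG'$ are therefore at least $\pi/\max_{\cG'}\Theta'$ apart, except possibly for the gap $2\lambda_1\ge2\pi$ at the origin. By \eqref{norm} and \eqref{Bflux}, $|B_h\varphi_k|\asymp\lambda_k$. Lemma \ref{lemBeurling} concludes the proof.
\end{proof}

\textbf{The admissibility inequality.} The following upper bound requires no filtering. We will need it to show that the bi-grid scale is optimal.

\begin{proposition}\label{propAdmissible}
If $h\le1/8$ and the mesh satisfies \eqref{quasi}, then all solutions of \eqref{scheme} satisfy
$$\int_0^T|B_hu|^2dt\le C(p,T)\,\cE(u).$$
\end{proposition}

\begin{proof}[Proof of Proposition \ref{propAdmissible}]
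All eigenfrequencies satisfy $\lambda_kh\le2\kappa_p$. In this range, $|\Delta'(z)|\le Cz$ and $|1-\Delta(z)|\le Cz^2$. Fix an integer $l\ge1$ such that $\mathcal I_l:=\{k:l\le\lambda_k<l+1\}$ is not empty. Let $f=\sum_{k\in\mathcal I_l}c_k\varphi_k$ be real, and set $f_j:=f(x_{n-j})$ and $N:=\lfloor1/(4h_n)\rfloor$. The last $N$ elements have the same length and $\bT+\bT^{-1}=2\Delta I$. Hence, for $1\le j<N$,
$$f_{j+1}+f_{j-1}-2\Delta(lh_n)f_j=g(x_{n-j}),\qquad g:=2\sum_{k\in\mathcal I_l}c_k\big(\Delta(\lambda_kh_n)-\Delta(lh_n)\big)\varphi_k,$$
and $\|g\|\le Ch^2l\|f\|$. The quantities $E_j:=(f_j-f_{j-1})^2+2(1-\Delta(lh_n))f_jf_{j-1}$ satisfy
$$E_1=h_n^2|B_hf|^2,\qquad E_{j+1}-E_j=(f_{j+1}-f_{j-1})\,g(x_{n-j}).$$
We have $\sum_j(f_j-f_{j-1})^2\le h\|f'\|^2\le4hl^2\|f\|^2$, and $h\sum_j|\phi(x_j)|^2\le C\|\phi\|^2$ for all $\phi\in\cU_h$. Therefore
$$E_1\le\frac1N\sum_{j=1}^NE_j+\sum_{j=1}^{N-1}|E_{j+1}-E_j|\le Ch^2l^2\|f\|^2.$$
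As $f$ is arbitrary, this means that $\sum_{k\in\mathcal I_l}|B_h\varphi_k|^2\le Cl^2$.

Majorizing the indicator of $(0,T)$ by a test function, we have for any coefficients $b_k$
$$\int_0^T\Big|\sum_kb_ke^{\pm i\lambda_kt}\Big|^2dt\le C\sum_{k,k'}\frac{|b_k||b_{k'}|}{1+|\lambda_k-\lambda_{k'}|^2}\le C\sum_l\Big(\sum_{k\in\mathcal I_l}|b_k|\Big)^2.$$
Take $b_k=\widehat u_k^\pm B_h\varphi_k$ and apply the Cauchy--Schwarz inequality in each $\mathcal I_l$.
\end{proof}

\section{Discrete observability inequality: bi-grid algorithms}\label{secBigrid}

\textbf{1. Non-uniform meshes.} Our first bi-grid theorem identifies the scale of the coarse mesh.

\begin{theorem}\label{thmBigrid}
Let $1\le q\le p$, $0\le s\le1$, $L>0$ and $\gamma=2p/(2p+1-s)$.
\begin{itemize}
\item[(i)] Let $T>2$. Let $c>0$ be arbitrary if $s<1$, and let $c>4\kappa_q/(3\pi)$ if $s=1$. There are $h_0,C>0$ such that
$$C_h(T,\cB^q)\le C$$
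for all $h\le h_0$, all meshes in $\fM_h(s,L)$ and all coarse meshes with $H_-\ge ch^\gamma$.
\item[(ii)] If $s<1$ and $H(h)=o(h^\gamma)$ as $h\to0$, there are meshes in $\fM_h(s,L)$ with $h/2\le h_j\le h$ for which $C_h(T,\cB^q)\to\infty$, for every $T>0$ and every choice of coarse meshes with $H_+\le H(h)$.
\end{itemize}
\end{theorem}

\begin{remark}
Since $4\kappa_1/(3\pi)<3/2$, piecewise linear data are uniformly observable on meshes in $\fM_h(1,L)$ as soon as $H_-\ge3h/2$. In particular, the algorithm of \cite{MZ}, which merges the elements in pairs, works for every degree $p$ on all such meshes with $h_j\ge3h/4$. By (ii), the restriction $s=1$ cannot be relaxed for this algorithm or for any other with a fixed mesh ratio. For quadratic elements on general meshes, the critical coarse size is $h^{4/5}$.
\end{remark}

Two auxiliary results are needed. The first plays the role of the dyadic decomposition of \cite{IgZ} and holds on every mesh. Given an even function $\psi\in C_c^\infty(\mathbb R)$ and $\Lambda\ge1$, let $u^\psi$ be the solution obtained from \eqref{expansion} by multiplying $\widehat u_k^\pm$ by $\psi(\lambda_k/\Lambda)$.

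\begin{proposition}\label{propTime}
For $0<\varepsilon<T/2$ there is $C=C(\psi,\varepsilon,T)$ such that all solutions of \eqref{scheme} satisfy
\begin{equation}\label{time}
\int_\varepsilon^{T-\varepsilon}|B_hu^\psi|^2dt\le C\int_0^T|B_hu|^2dt+C\Lambda^{-2}\cE(u).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{propTime}]
We have $B_hu^\psi=\mathcal K*B_hu$, where $\mathcal K(t)=\Lambda\check\psi(\Lambda t)$ and $\check\psi$ is the inverse Fourier transform of $\psi$. Let $\chi\in C_c^\infty(-\varepsilon,\varepsilon)$ equal $1$ near $0$. Since $\|\chi\mathcal K\|_{L^1}\le C$, Young's inequality bounds the contribution of $\chi\mathcal K$ by the first term on the right of \eqref{time}.

The remainder $r:=(1-\chi)\mathcal K$ satisfies $\|r''\|_{L^1}\le C/\Lambda$, because $\check\psi$ is a Schwartz function. So $|\widehat r(\omega)|\le C\Lambda^{-1}\omega^{-2}$. By \eqref{crude} and $\lambda_k\ge k\pi$,
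\[|r*B_hu|\le C\Lambda^{-1}\sum_{k,\pm}|\widehat u_k^\pm|\le C\Lambda^{-1}\cE(u)^{1/2}.\qedhere\]
\end{proof}

\begin{proposition}\label{propProjection}
Let $P$ be the orthogonal projection of $\cU_h$ onto $\cT_{\Lambda'}$, and assume that $\kappa_q/(H_-\Lambda')\le\rho<1$. Then
\begin{equation}\label{projection}
\|f\|\le C\|Pf\|,\qquad\|f'\|\le C\|(Pf)'\|\qquad\forall f\in\cB^q,
\end{equation}
with $C=C(q,\rho)$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{propProjection}]
We have $\|f-Pf\|\le\|f'\|/\Lambda'\le\rho\|f\|$, which gives the first estimate.

On each coarse element, let $g\in\cP_{q+1}$ vanish at both ends and have $f'$ as its $L^2$-projection onto $\cP_{q-1}$. Such a $g$ exists and is unique: if $b$ is the positive quadratic vanishing at both ends, the form $\int b\,r_1\overline{r_2}$ is positive definite on $\cP_{q-1}$. By scaling, $\|g\|\le C\|f'\|$. On each coarse element, $g''\in\cP_{q-1}$ and $g'\in\cP_q$, so
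$$\int|g'|^2=-\int g\,\overline{g''}=-\int f'\,\overline{g''}\le\frac{\kappa_q}{H_-}\Big(\int|f'|^2\Big)^{1/2}\Big(\int|g'|^2\Big)^{1/2}.$$
Thus $g\in H_0^1(0,1)$ and $\|g'\|\le\kappa_qH_-^{-1}\|f'\|$. Consequently
\[\|f'\|^2=(f',g)=((Pf)',g)-(f-Pf,g')\le C\|(Pf)'\|\|f'\|+\rho\|f'\|^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmBigrid}]
(i) Take $\Lambda=bh^{-\gamma}$, with $b=2\kappa_q/c$ if $s<1$ and $b=3\pi/4$ if $s=1$. For small $h$, \eqref{filter} holds with $M=b^{2p+1-s}$. Also $H_-\Lambda\ge bc>\kappa_q$. Fix $\alpha<1$ with $\alpha bc>\kappa_q$, and let $\psi$ be supported in $[-1,1]$ and equal to $1$ on $[-\alpha,\alpha]$. Fix $\varepsilon>0$ with $T-2\varepsilon>2$.

For data in $\cB^q\times\cB^q$, we apply successively Proposition \ref{propProjection} with $\Lambda'=\alpha\Lambda$, Theorem \ref{thmFourier}(i) and Proposition \ref{propTime}:
\begin{equation}\label{chain}
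\cE(u)\le C\cE(u^\psi)\le C\int_\varepsilon^{T-\varepsilon}|B_hu^\psi|^2dt\le C\int_0^T|B_hu|^2dt+C\Lambda^{-2}\cE(u).
\end{equation}
For small $h$ the last term is absorbed by the left hand side.

(ii) As $\gamma<1$, we may assume $H=H(h)\ge h$. Let $\Lambda:=(Hh^\gamma)^{-1/2}$, so that $\Lambda H\to0$ and $\Lambda h^\gamma\to\infty$. Take the mesh and the eigenvector $\varphi$ of Proposition \ref{propLocalized}, normalized by $\|\varphi'\|=1$, and let $\sigma$ be its flux. Let $f\in\cB^1\subset\cB^q$ interpolate $\varphi$ at the coarse nodes. On each coarse element, $f'$ is the mean of $\sigma$. Therefore
$$\|\varphi'-f'\|=\|\Pi(\sigma-f')\|\le H\|\sigma'\|=H\lambda\le H\Lambda\to0.$$
The solution $u$ with data $(f,0)$ is the sum of $\cos(\lambda t)\varphi$ and a solution whose energy tends to zero. So $\cE(u)\to1/2$, while $\int_0^T|B_hu|^2dt\to0$ by \eqref{localized} and Proposition \ref{propAdmissible}.
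\end{proof}

\textbf{2. Uniform meshes.} Now $h_j=h=1/n$, the integer $m\ge1$ divides $n$, and $\cB^q_m$ is the bi-grid space of degree $q$ on the uniform mesh of size $mh$. Theorem \ref{thmBigrid} requires a ratio $m$ that grows with $q$. Using the optic bands removes this dependence.

\begin{theorem}\label{thmUniform}
Let $1\le q\le p$ and $m\ge1$.
\begin{itemize}
\item[(i)] If $m\ge3$ or $(m,q)=(2,1)$, then $C_h(T,\cB^q_m)$ is bounded as $h\to0$, for every $T>2$.
\item[(ii)] In all other cases there is $c>0$ such that $C_h(T,\cB^q_m)\ge c/(Th^2)$ for all $T>0$ and small $h$.
\end{itemize}
\end{theorem}

\begin{remark}
With $m=3$ and $q=p$, the data keep the full degree of the scheme and about a third of its degrees of freedom, for every $p$. For $p=2$ this space has dimension $2n/3-1$, against $n/2-1$ in \cite{MZ}. Part (ii) shows that the restriction to linear data in \cite{MZ} is forced by the ratio $m=2$.
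\end{remark}

We identify $\cU_h$ with the odd functions in the space $\widetilde\cU_h$ of continuous $2$-periodic functions that are piecewise in $\cP_p$. The finite element Laplacian of $\widetilde\cU_h$ commutes with $x\mapsto-x$ and with translation by $h$. On odd functions it coincides with that of $\cU_h$. It leaves invariant the spaces
$$\cU^\eta:=\{f\in\widetilde\cU_h:f(\cdot+h)=e^{i\eta}f\},\qquad\eta\in\pi h\mathbb Z\ \ (\mathrm{mod}\ 2\pi),$$
which are mutually orthogonal in $L^2$ and in $H^1$. An eigenvector in $\cU^\eta$ with frequency $\lambda>0$ has a flux, constructed as in Section \ref{secScheme}. The flux is determined by the eigenvector, so it is also multiplied by $e^{i\eta}$ under translation. Hence $e^{i\eta}$ is an eigenvalue of $\bT(h\lambda)$, that is, $\Delta(h\lambda)=\cos\eta$.

Let $P$ now be the spectral projection onto the frequencies $\lambda$ with $h\lambda\in\cG$. The preceding discussion and the inclusion $[0,1]\subset\cG$ give
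\begin{equation}\label{Pfacts}
P=I\ \text{ on }\cU^\eta\ \text{ if }|\cot\eta|\le1,\qquad\|f-Pf\|\le h\|f'\|\quad\forall f\in\widetilde\cU_h,
\end{equation}
where the norms are taken over a period.

\begin{proposition}\label{propBloch}
If $m\ge3$, then \eqref{projection} holds for this projection $P$ and all $f\in\cB^q_m$, with $C=C(q,m)$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{propBloch}]
Decompose the periodic extension of $f$ into eigenvectors of the translation by $mh$. The components are again piecewise in $\cP_q$ on the coarse mesh. They are orthogonal in $L^2$ and $H^1$, and so are their images under $P$. It is therefore enough to treat one component. After rescaling to $h=1$, it satisfies $f(\cdot+m)=e^{i\mu}f$ with $|\mu|\le\pi$. All norms in this proof are those of $L^2(0,m)$, and all constants are independent of $\mu$.

Modulo $\pi$, the solutions $\eta$ of $e^{im\eta}=e^{i\mu}$ are equally spaced, with step $\pi/m$ for odd $m$ and $2\pi/m$ for even $m$. For $m\ge3$ the step is at most $\pi/2$, so one of them satisfies $|\cot\eta|\le1$. The component of $f$ in $\cU^\eta$ is
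$$f_\eta=\frac1m\sum_{j=0}^{m-1}e^{-ij\eta}f(\cdot+j).$$
By \eqref{Pfacts}, it is also the component of $Pf$ in $\cU^\eta$. Thus $\|f_\eta\|\le\|Pf\|$ and $\|f_\eta'\|\le\|(Pf)'\|$.

Let $F$ and $F_\eta$ be the polynomials in $\cP_q$ that agree with $f$ on $(0,m)$ and with $f_\eta$ on $(0,1)$, respectively. The sum above telescopes:
$$D_\mu F:=e^{-i\mu}F(\cdot+m)-F=m\big(e^{-i\eta}F_\eta(\cdot+1)-F_\eta\big).$$
By the equivalence of norms on $\cP_q$,
\begin{equation}\label{jumps}
\|D_\mu F\|\le C\|Pf\|,\qquad\|D_\mu F'\|\le C\|(Pf)'\|.
\end{equation}
In the monomial basis, $D_\mu$ is triangular with diagonal entries $e^{-i\mu}-1$. For any fixed $\mu_0>0$, it is therefore uniformly invertible when $|\mu|\ge\mu_0$, and in this range \eqref{jumps} gives the result.

For small $\mu$, we use that the kernel of $D_0$ consists of the constants and that $D_\mu-D_0=O(|\mu|)$. From \eqref{jumps},
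$$\|F'\|\le C\|Pf\|+C|\mu|\|f\|,\qquad\|F''\|\le C\|(Pf)'\|+C|\mu|\|f'\|.$$
By \eqref{Pfacts}, $\|f\|\le\|Pf\|+\|F'\|$, and the first estimate in \eqref{projection} follows if $\mu_0$ is small. For the second one, let $g(x):=F'(0)e^{i\mu x/m}$. Then
$$\|g\|\le C\|f'\|,\qquad\|g'\|\le C|\mu|\|f'\|,\qquad\|f'-g\|\le C\|F''\|+C|\mu|\|f'\|.$$
The product $(f-Pf)\overline g$ is $m$-periodic, so integration by parts on $(0,m)$ and \eqref{Pfacts} give
$$\|f'\|^2=(f',f'-g)+((Pf)',g)-(f-Pf,g')\le C\|(Pf)'\|\|f'\|+C|\mu|\|f'\|^2.$$
The last term is absorbed if $\mu_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmUniform}]
(i) The case $(m,q)=(2,1)$ is contained in Theorem \ref{thmBigrid}(i) with $s=1$ and $c=2$. Let $m\ge3$ and $\varepsilon:=(T-2)/5$. By Proposition \ref{propVelocity}, $\cG$ has a neighborhood $\cG'$ in $[0,\infty)$ which is as in Proposition \ref{propBands} and on which $\Theta'\le1+\varepsilon$. Take $\Lambda=1/h$, and $\psi$ supported in $\cG'\cup(-\cG')$ and equal to $1$ on $\cG$. Since $T-2\varepsilon>2(1+\varepsilon)$, the three inequalities in \eqref{chain} follow from Propositions \ref{propBloch}, \ref{propBands} and \ref{propTime}.

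(ii) If $m=1$, let $f$ be piecewise linear with $f(x_j)=(-1)^j\sin(\pi x_j)$. If $m=2$ and $q\ge2$, let
$$f(x):=\sin(\pi x_{2j+1})\Big(1-\frac{(x-x_{2j+1})^2}{h^2}\Big),\qquad x\in(x_{2j},x_{2j+2}).$$
In both cases $f\in\cB^q_m$, $\|f\|\le1$ and $\|f'\|\ge c/h$. Moreover, $f$ lies in the sum of the four spaces $\cU^\eta$ with $\eta\in\{\pm\pi h,\pi\pm\pi h\}$.

The solution $u$ with data $(f,0)$ stays in this sum, is odd, and satisfies $\|u(t)\|\le1$. Hence
$$u(x_j,t)=\big(A_1(t)+(-1)^jA_2(t)\big)\sin(\pi x_j).$$
For $n\ge3$, discrete orthogonality gives $|A_1|^2+|A_2|^2=2h\sum_{j=1}^{n-1}|u(x_j,t)|^2\le C$. Thus $|B_hu(t)|\le C\sin(\pi h)/h\le C$, while $\cE(u)\ge c/h^2$.
\end{proof}

\section{Convergence of the discrete controls}\label{secConv}

\subsection{Description of the algorithm} In this section all functions are real and $h=\max_jh_j$. The discrete version of \eqref{control} is to find $y(t)\in\cU_h$ such that, for all $\phi\in\cU_h$,
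$$(y_{tt},\phi)+(y_x,\phi_x)=-v_h(t)B_h\phi,\qquad(y(0),\phi)=(y^0,\phi),\quad(y_t(0),\phi)=\langle y^1,\phi\rangle.$$
Let $\cS_h$ be a filtered space, and let $\mathcal X_h$ be the space of solutions of \eqref{scheme} with $u(T),u_t(T)\in\cS_h$. By time reversal, \eqref{obs} holds on $\mathcal X_h$. If the constant is finite, the functional $\frac12\int_0^T|B_hu|^2dt-\ell(u)$ has a unique minimizer $\tilde u_h\in\mathcal X_h$. The control $\tilde v_h:=B_h\tilde u_h$ satisfies
\begin{equation}\label{EL}
\int_0^T\tilde v_h\,B_hu\,dt=\ell(u)\qquad\forall u\in\mathcal X_h.
\end{equation}
Testing the controlled system with $u$ shows that \eqref{EL} is equivalent to the orthogonality of $y(T)$ and $y_t(T)$ to $\cS_h$.

\subsection{The convergence result}

\begin{theorem}\label{thmConv}
Let $T>2$. Consider a sequence of meshes with $h\to0$ and spaces $\cS_h$ for which $C_h(T,\cS_h)$ is bounded. Assume that either $\cS_h=\cT_\Lambda$ with $\Lambda\to\infty$, or $\cS_h=\cB^q$ with $H_+^2/h_n\to0$. Then, for all $(y^0,y^1)\in L^2\times H^{-1}(0,1)$, the controls $\tilde v_h$ converge strongly in $L^2(0,T)$ to the HUM control $\tilde v$.
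\end{theorem}

\begin{remark}
Since $\gamma\ge2/3$, the condition $H_+^2/h_n\to0$ holds if $H_+=O(h^\gamma)$ and $h_n\asymp h$. In particular, it holds in Theorem \ref{thmUniform}(i).
\end{remark}

\begin{proof}[Proof of Theorem \ref{thmConv}]
We follow the scheme of \cite[Section 7]{MZ}. Let $e_k(x):=\sqrt2\sin(k\pi x)$. For fixed $k$ and a suitable choice of signs, the classical estimates \cite{BO} give $\lambda_k\to k\pi$ and $\|\varphi_k'-e_k'\|\le C_kh$. The flux of $\varphi_k$ has mean zero, and its derivative $-\lambda_k^2\varphi_k$ converges to $e_k''$ in $L^2$. So the flux converges uniformly to $e_k'$, and $B_h\varphi_k\to e_k'(1)$.

\textbf{Step I - The weak limit is a normal derivative.} By \eqref{EL} and \eqref{obs},
$$\|\tilde v_h\|_{L^2(0,T)}^2=\ell(\tilde u_h)\le C\cE(\tilde u_h)^{1/2}\le C\|\tilde v_h\|_{L^2(0,T)}.$$
So the controls and the energies are bounded. Along a subsequence, $\tilde v_h\rightharpoonup v^*$ and each coefficient $\widehat u_k^\pm$ of $\tilde u_h$ converges. The limits are the coefficients of a finite energy solution $u^*$ of \eqref{adjoint}, and the data of $\tilde u_h$ at $t=0$ converge weakly in $H_0^1\times L^2$ to those of $u^*$. For $\chi\in C_c^\infty(0,T)$,
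$$\int_0^T\chi\tilde v_h\,dt=\sum_{k,\pm}\widehat u_k^\pm\,B_h\varphi_k\int_0^T\chi(t)e^{\pm i\lambda_kt}dt.$$
By \eqref{crude}, the $k$-th term is bounded by $C\lambda_k^{-1}\lambda_k^2\lambda_k^{-3}\le Ck^{-2}$. Dominated convergence gives $v^*=u_x^*(1,\cdot)$.

\textbf{Step II - The weak limit is a control.} Let $u$ solve \eqref{adjoint} with data $(e_k,0)$ or $(0,e_k)$ at time $T$. If $\cS_h=\cT_\Lambda$, let $u_h\in\mathcal X_h$ be defined by the same data with $\varphi_k$ in place of $e_k$. Then
\begin{equation}\label{consistency}
B_hu_h\to u_x(1,\cdot)\ \text{ in }L^2(0,T),\qquad\ell(u_h)\to\ell(u).
\end{equation}
If $\cS_h=\cB^q$, use instead the piecewise linear interpolant of $e_k$ on the coarse mesh. This changes $u_h$ by a solution of energy $O(H_+^2)$, whose observation is $O(H_+h_n^{-1/2})$ by \eqref{B}. So \eqref{consistency} still holds. Passing to the limit in \eqref{EL} gives \eqref{duality} for $v^*$ and these solutions $u$, and then for all $u$ by density. With Step I, this shows that $v^*=\tilde v$.

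\textbf{Step III - Strong convergence.} We have $\|\tilde v_h\|^2_{L^2(0,T)}=\ell(\tilde u_h)\to\ell(u^*)=\|\tilde v\|^2_{L^2(0,T)}$, so the convergence is strong. The limit does not depend on the subsequence, so the whole sequence converges.
\end{proof}

\section{Final comments and open problems}\label{secFinal}

\begin{itemize}
\item The threshold $T=2$ cannot be lowered for the spaces of Theorem \ref{thmConv}. The approximation in Step II of its proof applies to finite sums of modes and preserves the energy in the limit. A uniform inequality in time $T<2$ would therefore imply \eqref{contobs} in that time.
\item The negative parts of Theorems \ref{thmFourier} and \ref{thmBigrid} concern the worst mesh in each class. The critical scale for a typical random mesh remains to be determined.
\item For $s=1$ we do not claim that the constants $3\pi/4$ and $4\kappa_q/(3\pi)$ are optimal. It would be interesting to know whether the ratio $3$ of Theorem \ref{thmUniform} works for all degrees on meshes that are small smooth perturbations of uniform ones.
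\item Our constants depend on $p$. The limit $p\to\infty$ requires a uniform analysis of the functions $a_p$ in \eqref{theta}.
\item The transfer matrix method is one-dimensional. We do not know whether $h^{-2p/(2p+1)}$ is also the critical frequency for boundary observation on unstructured meshes in several dimensions.
\end{itemize}

\end{document}
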